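\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\CG}{\mathcal{C}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\opT}{\mathfrak{T}}
\newcommand{\IE}{\mathbf{E}}
\newcommand{\IF}{\mathbf{F}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\vndim}{\dim_{L(\Gamma)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Free Lamplighter Groups and the Rank--Nullity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehner and Wagner determined the von Neumann dimension of the kernel of the
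switch-walk-switch operator on $\CG_m\wr\IF_d$ for $m>2d-1$ and found it to be
irrational when $d\ge2$. We derive their theorem from the rank--nullity theorem
and two short lemmas on trees. The same argument gives irrationality for all
$m,d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

The paper~\cite{Atiyah} of 1976, in which Atiyah defined $L^2$-Betti numbers,
ends by raising the possibility that they take irrational values. This problem
can be translated into the language of group rings
(see~\cite[Chapter~10]{Lueck}), and we begin with the notions needed for that
form of it.

Let $\Gamma$ be a countable group and let $L(\Gamma)$ be the algebra of bounded
operators on $\ell_2(\Gamma)$ which commute with left translations. It contains
the right convolutions by elements of $\IQ\Gamma$ and carries the trace
$T\mapsto\langle T\delta_e,\delta_e\rangle$. Call a closed subspace
$H\subseteq\ell_2(\Gamma)$ \emph{invariant} if left translations preserve it. Its
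\emph{von Neumann dimension} $\vndim H$ is then the trace of the orthogonal
projection $P_H$. In these terms Atiyah's question reads:

\emph{Can the kernel of a symmetric element of $\IQ\Gamma$, or of a symmetric
matrix over $\IQ\Gamma$, have irrational von Neumann dimension?}

It does not matter whether a symmetric element acts on the left or on the right,
since $\gamma\mapsto\gamma^{-1}$ interchanges the two actions and fixes
$\delta_e$. The only property of the dimension that we need is the
\emph{rank--nullity theorem} \cite[Theorem~1.12(2)]{Lueck}: for
$T\in L(\Gamma)$ and $H$ invariant,
\begin{equation}\label{eq:ranknullity}
  \vndim(H\cap\ker T)=\vndim H-\vndim\overline{TH}.
\end{equation}
It says that $U^*U$ and $UU^*$ have the same trace, where $U$ is the partial
isometry in the polar decomposition of $TP_H$.

Building on the spectral computations for lamplighter groups in
\cite{GrigorchukZuk,DicksSchick}, Austin~\cite{Austin} proved that the answer is
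yes. Explicit examples followed in
\cite{Grabowski1,PichotSchickZuk,LehnerWagner,Grabowski2}. That of Lehner and
Wagner~\cite{LehnerWagner} is the switch-walk-switch operator on
$\CG_m\wr\IF_d$ with $d\ge2$ and $m>2d-1$. Their proof starts from the
correspondence between lamplighters and percolation~\cite{LNW}, which gives the
dimension as a series over finite subtrees of the Cayley tree. They sum the
series by means of maximum matchings, bivariate generating functions, and a
parametrisation and an antiderivative found with computer algebra.

The dimension can also be extracted from two general results on random trees,
and these are the closest precedents for what follows. Bordenave, Lelarge and
Salez~\cite{BLS} computed the spectral mass at zero of Galton--Watson trees by
passing to a limit in the resolvent recursion and analysing a fixed point equation
for probability measures. Our equations \eqref{eq:ab} and \eqref{eq:general} are
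the binomial case of formulas in their paper; the Poisson case goes back to Karp
and Sipser~\cite{KarpSipser}. Salez~\cite{Salez} expressed every spectral atom of
a unimodular tree through the support of the eigenspace, using the boundary
behaviour of Stieltjes transforms and mass transport. Our
Proposition~\ref{prop:index} is a special case of his formula. For finite trees
it is a form of the Gallai--Edmonds theorem; see
\cite{BencsMeszaros,JaumeMolina}.

Here we give a direct proof which uses none of these results. The operator maps
the functions living on the support of its kernel onto a dense subspace of the
functions living on a second set of vertices. By \eqref{eq:ranknullity}, the
kernel dimension is therefore a difference of two probabilities, and these are
read off from a binomial distribution. (Dimension counting was used to bound
spectral atoms in~\cite{BSV}.) No matchings, series, integrals or resolvents
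appear, and the percolation clusters need not be finite. Irrationality comes down
to the fact that an algebraic integer strictly between $0$ and $1$ is not
rational. This also covers the cases $2\le m\le 2d-1$, for which we have not found
irrationality stated elsewhere.

Section~\ref{sec:lamplighter} passes from the lamplighter operator to percolation
and ends with the statement of the theorem. Section~\ref{sec:trees} contains the
two lemmas on trees, and Section~\ref{sec:evaluation} completes the proof.
Section~\ref{sec:small} is a supplement on the range of $m$ in which the closed
formula is valid.

\section{Lamplighter operators and random forests}
\label{sec:lamplighter}

Fix $d\ge1$ and $m\ge2$, and put $k=2d-1$ and $p=1/m$. Let $S$ consist of the free
generators of $\IF_d$ and their inverses. The Cayley graph $\CX$, in which $x$ is
joined to $xs$ for $s\in S$, is a $(k+1)$-regular tree.

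\subsection{The lamplighter operator}
Write $\CG_m=\IZ/m\IZ$ additively and let $\LL$ be the group of finitely supported
maps $\eta\colon\IF_d\to\CG_m$. The group $\Gamma=\CG_m\wr\IF_d$ is the set
$\LL\times\IF_d$ with the product
$$
(\eta,x)(\eta',x')=(\eta+L_x\eta',xx'),\qquad L_x\eta'(y)=\eta'(x^{-1}y).
$$
We regard $x\in\IF_d$ as the element $(0,x)$ and $h\in\CG_m$ as the element
$(h\delta_e,e)$. The \emph{switch-walk-switch operator} is
$$
\tilde\opT=\sum_{s\in S}EsE\in\IQ\Gamma,
\qquad\text{where}\quad E=\frac1m\sum_{h\in\CG_m}h .
$$

\subsection{The percolation forest}
Give $\Omega=\CG_m^{\IF_d}$ the uniform product measure $\IP$. For
$\omega\in\Omega$, call a vertex $x$ \emph{open} if $\omega(x)=0$ and
\emph{closed} otherwise, so that vertices are open independently with
probability $p$. Let $\CX_\omega$ be the forest consisting of all vertices of
$\CX$ and of those edges whose ends are both open, and let $\opT_\omega$ be its
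adjacency operator. An \emph{equivariant set} is a family of subsets
$V(\omega)\subseteq\IF_d$ such that the events $[x\in V]$ are measurable and
$V(L_g\omega)=gV(\omega)$ for all $g\in\IF_d$.

The characters
$\chi_\eta(\omega)=\exp\bigl(\frac{2\pi i}{m}\sum_x\eta(x)\omega(x)\bigr)$,
$\eta\in\LL$, form an orthonormal basis of $L^2(\Omega)$. Hence
$\delta_{(\eta,x)}\mapsto\chi_\eta\delta_x$ identifies $\ell_2(\Gamma)$ with the
space of square integrable maps $F\colon\Omega\to\ell_2(\IF_d)$. This gives the
correspondence of~\cite{LNW} in the Fourier form familiar from
\cite{Austin,Grabowski1}.

\begin{lemma}\label{lem:fourier}
\begin{enumerate}
\item We have $(\tilde\opT F)(\omega)=\opT_\omega F(\omega)$.
\item If $V$ is an equivariant set, then
$H_V=\{F: F(\omega)\in\ell_2(V(\omega))\text{ a.s.}\}$ is an invariant subspace
and $\vndim H_V=\IP[e\in V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
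(1) Right convolution by $s$ sends $\chi_\eta\delta_x$ to $\chi_\eta\delta_{xs}$.
Right convolution by $E$ multiplies it by
$\frac1m\sum_h\exp(2\pi ih\omega(x)/m)$, which is $1$ if $x$ is open and $0$
otherwise.

(2) Left translation by $(\eta,e)$ multiplies $F$ by $\chi_\eta$, and left
translation by $g\in\IF_d$ turns $F$ into $\omega\mapsto L_g(F(L_g^{-1}\omega))$.
Both preserve $H_V$. The unit of $\Gamma$ corresponds to the constant map
$\delta_e$, whose projection onto $H_V$ is $1_{[e\in V]}\delta_e$.
\end{proof}

We can now state the theorem to be proved.

\begin{theorem}[Lehner and Wagner \cite{LehnerWagner} for $m>2d-1$]
\label{thm:main}
Let $d\ge1$, $m\ge2$ and $p=1/m$.
\begin{enumerate}
\item If $m>2d-1$, then
\begin{equation}\label{eq:main}
  \vndim\ker\tilde\opT=1-2p+\frac{(\tau-1)(2-2d+2d\tau)}{\tau^2},
\end{equation}
where $\tau$ is the only positive root of $t^{2d-1}-t^{2d-2}=p$. For $d=2$ and
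$m=4$ this equals
$$
-\frac56-\frac{400}{3r}+\frac{2r}{3}\approx0.850971,
\qquad r=(766+258\sqrt{129})^{1/3}.
$$
\item If $d\ge2$, then $\vndim\ker\tilde\opT$ is algebraic and irrational for
every $m\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LehnerWagner} the hypothesis $m>2d-1$ is made in the introduction and
used in the proof, but it is not repeated in the statement of the theorem. Some
such hypothesis is necessary for \eqref{eq:main}. The exact condition is given in
Section~\ref{sec:small}.
\end{remark}

\section{Null vectors, rooted trees, and supports}
\label{sec:trees}

Consider a forest of bounded degree, finite or not, with adjacency operator $T$.
A \emph{null vector} is a square summable function $f$ on the vertices with
$Tf=0$, that is, $\sum_{y\sim x}f(y)=0$ at every vertex $x$.

For neighbours $u\sim v$ let $R(u,v)$ be the component of $u$ after deletion of
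$v$, rooted at $u$. The trees $R(u,v)$ with $u\sim v$ are the \emph{branches at
$v$}, and the branches of a rooted tree are the branches at its root. Thus the
branches of $R(u,v)$ are the trees $R(w,u)$ with $w\sim u$ and $w\ne v$.

\begin{definition}
A rooted tree has \emph{type $A$} if one of its null vectors is nonzero at the
root. It has \emph{type $B$} if one of its branches has type $A$.
\end{definition}

For finite trees these are the two types which are defined by matchings in
\cite{LehnerWagner}, where the finite case of the next lemma also appears. We
do not assume that every tree has one of the two types.

Suppose that a branch $R(u,v)$ has type $A$. Take a null vector $g$ of this
branch with $g(u)=1$ and extend it by zero. Since $uv$ is the only edge leaving the
branch, we obtain
\begin{equation}\label{eq:g}
  Tg=\delta_v,\qquad g\text{ supported in }R(u,v).
\end{equation}

\begin{lemma}\label{lem:types}
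A tree with root $u$ has type $A$ precisely when every branch at $u$ has type $B$.
\end{lemma}

\begin{proof}
Suppose that every branch at $u$ has type $B$. For each $v\sim u$,
\eqref{eq:g} provides $g_v$ with $Tg_v=\delta_v$ and $g_v(u)=0$. Then
$\delta_u-\sum_{v\sim u}g_v$ is a null vector with value $1$ at $u$.

Conversely, let $f$ be a null vector with $f(u)\ne0$. Each equation
$\sum_{y\sim x}f(y)=0$ involves only one class of the bipartition, so we may
replace $f$ by zero at odd distance from $u$. Let $v\sim u$. The equation at $v$
shows that $f(w)\ne0$ for some neighbour $w\ne u$ of $v$. As $f(v)=0$, the
restriction of $f$ to $R(w,v)$ is a null vector of that tree. Hence $R(w,v)$ has
type $A$ and $R(v,u)$ has type $B$.
\end{proof}

Let $D$ be the set of vertices at which some null vector of the forest is
nonzero. By Lemma~\ref{lem:types}, these are the vertices at which all branches
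have type $B$. Let $N$ be the set of vertices at which at least two branches have
type $A$.

\begin{lemma}\label{lem:range}
$T\ell_2(D)$ is a dense subspace of $\ell_2(N)$.
\end{lemma}

\begin{proof}
Let $u\in D$ and $v\sim u$. Since $R(v,u)$ has type $B$, some $R(w,v)$ with
$w\ne u$ has type $A$. Since the other branches at $u$ have type $B$ too, $R(u,v)$
has type $A$ by Lemma~\ref{lem:types}. So $v\in N$, and therefore
$T\ell_2(D)\subseteq\ell_2(N)$.

Now let $v\in N$. By \eqref{eq:g} there are $g$ and $g'$ with disjoint supports
and $Tg=Tg'=\delta_v$. Then $g-g'$ is a null vector, so $g$ is supported in $D$.
Hence $\delta_v\in T\ell_2(D)$.
\end{proof}

We apply this to the forest $\CX_\omega$. The types are measurable in $\omega$:
for a subforest of $\CX$ the projection onto $\ker T$ is the strong limit of
$(1-T^2/(2d)^2)^n$, and each matrix entry of these powers depends on finitely
many edges. Thus $D$ and $N$ are equivariant sets.

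\begin{proposition}\label{prop:index}
$\vndim\ker\tilde\opT=\IP[e\in D]-\IP[e\in N]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fourier}(1) we have $\ker\tilde\opT\subseteq H_D$, and $F$ is
orthogonal to $\tilde\opT H_D$ if and only if $\opT_\omega F(\omega)$ vanishes on
$D(\omega)$ almost surely. By Lemma~\ref{lem:range} the latter means that
$F(\omega)$ vanishes on $N(\omega)$ almost surely. So the closure of
$\tilde\opT H_D$ is $H_N$. Now apply \eqref{eq:ranknullity} with $H=H_D$, and
Lemma~\ref{lem:fourier}(2).
\end{proof}

\section{Evaluation}
\label{sec:evaluation}

For neighbours $u,v$ in $\CX$, let $R(u,v)$ be the component of $u$ among the open
vertices other than $v$. If $u$ and $v$ are open, this is the branch of
$\CX_\omega$ defined above. If $u$ is closed, it is empty, and we count it as
being of type $B$ and not of type $A$. The probabilities
$$
a=\IP[R(u,v)\text{ has type }A],\qquad
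b=\IP[R(u,v)\text{ does not have type }B]
$$
do not depend on $(u,v)$, because $\CX$ is a regular tree. For fixed $u$, the state
of $u$ and the $k+1$ trees $R(w,u)$ are independent, since they depend on disjoint
sets of vertices. Lemma~\ref{lem:types} and the definition of type $B$ therefore give
\begin{equation}\label{eq:ab}
  a=p(1-b)^k,\qquad b=p(1-a)^k.
\end{equation}
A closed vertex is isolated, so it lies in $D$ and not in $N$. An open vertex $u$
lies in $D$ if all $k+1$ trees $R(w,u)$ have type $B$, and in $N$ if at least two
of them have type $A$. Hence
\begin{align*}
\IP[e\in D]&=1-p+p(1-b)^{k+1}=1-p+a-ab,\\
\IP[e\in N]&=p\bigl(1-(1-a)^{k+1}-(k+1)a(1-a)^k\bigr)=p-b-kab,
\end{align*}
and Proposition~\ref{prop:index} yields, for all $m\ge2$,
\begin{equation}\label{eq:general}
  \vndim\ker\tilde\opT=1-2p+c,\qquad c=a+b+(k-1)ab.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
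(1) By \eqref{eq:ab} and the mean value theorem, $\abs{a-b}\le kp\abs{a-b}$. As
$kp<1$, we get $a=b$. Put $\tau=1/(1-a)$. Then
$\tau^k-\tau^{k-1}=a/(1-a)^k=p$. There is no other positive root, because
$t^{k-1}(t-1)$ is nonpositive on $(0,1]$ and strictly increasing afterwards.
Substituting $a=b=(\tau-1)/\tau$ in \eqref{eq:general} gives \eqref{eq:main}.

For $d=2$ and $m=4$ we have $a^3-3a^2+7a-1=0$. The dimension is
$-\frac56+\frac23y$, where $y=3a^2+3a+2$ satisfies $y^3+600y=1532$, and Cardano's
formula gives $y=r-200/r$.

(2) Write \eqref{eq:ab} as $(1-a)^k=mb$ and $(1-b)^k=ma$. Since $k>1$, these
equations express $a^k$ and $b^k$ as integer polynomials in $a,b$ of total degree
less than $k$. So the ring $\IZ[a,b]$ is generated as an additive group by the
finitely many monomials $a^ib^j$ with $0\le i,j<k$, and its element $c$ is an
algebraic integer. From $b\le p<1$ we get $a>0$, and so $c>0$ and
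$\IP[e\in N]\ge pa^2>0$. By Proposition~\ref{prop:index} the dimension is then less
than $1$, that is, $c<2p\le1$. An algebraic integer in $(0,1)$ is irrational, and
therefore $1-2p+c$ is algebraic and irrational.
\end{proof}

\section{Small lamp groups}
\label{sec:small}

The proof of the theorem is complete. The hypothesis $m>k$ served only to
show that $a=b$, and it can be weakened.

\begin{proposition}\label{prop:range}
Formula \eqref{eq:main} holds whenever $d\ge2$ and $m\ge k^k/(k+1)^{k-1}$. In
particular it holds for $d=2$ and all $m\ge2$.
\end{proposition}

\begin{proof}
Suppose that $a\ne b$, and put $x=1-a$ and $y=1-b$. From $x^k=m(1-y)$ and
$y^k=m(1-x)$ we obtain
$$
x^k-y^k=x^{k+1}-y^{k+1}=m(x-y).
$$
So a random variable $Z$ distributed uniformly between $x$ and $y$ has
$\IE Z^{k-1}=m/k$ and $\IE Z^k=m/(k+1)$. Jensen's inequality gives
$(m/k)^k<(m/(k+1))^{k-1}$, contrary to the hypothesis.
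\end{proof}

The first case not covered is $d=3$, $m=2$, and there \eqref{eq:main} is false.
Indeed, $\alpha=1-1/\tau$ solves $(1-\alpha)^5=2\alpha$, so $\alpha<0.183$, and the
right-hand side of \eqref{eq:main} is $2\alpha+4\alpha^2<\frac12$. But the closed
vertices alone contribute $\frac12$ to the dimension of the kernel.

\begin{remark}
The bound in Proposition~\ref{prop:range} is the binomial counterpart of the
threshold of Karp and Sipser~\cite{KarpSipser}; the same fixed point problem
governs draws in games on random trees~\cite{HolroydMartin}. The bound is sharp
for every $d\ge2$. For this side remark alone we quote \cite[Theorem~2]{BLS}.
Applied to the cluster of an open vertex, which is a Galton--Watson tree with
binomial degrees, it states that
$\vndim\ker\tilde\opT=1-2p+\max_{0\le s\le p}\Psi(s)$, where
$$
\Psi(s)=(k+1)s\varphi(s)+p(1-s)^{k+1}+p(1-\varphi(s))^{k+1},
\qquad\varphi(s)=p(1-s)^k.
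$$
The right-hand side of \eqref{eq:main} is $1-2p+\Psi(\alpha)$, where
$\alpha=1-1/\tau$ is the fixed point of $\varphi$ in $(0,p)$. If
$m<k^k/(k+1)^{k-1}$, then $\alpha>1/(k+1)$ and
$\varphi'(\alpha)=-k\alpha/(1-\alpha)<-1$. Since
$\Psi'(s)=(k+1)\varphi'(s)\bigl(s-\varphi(\varphi(s))\bigr)$, it follows that
$\Psi'(\alpha)=0$ and $\Psi''(\alpha)>0$. So $\alpha$ is not a maximum, and the
dimension is strictly larger than the right-hand side of \eqref{eq:main}. It is
still given by \eqref{eq:general}, now with $a\ne b$, and it is still irrational.
\end{remark}

\end{document}
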